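# On the classification of Kolmogorov–Nagumo entropy dualities, the uniqueness of the $q\to 1/q$ transformation and its consequences for the non-extensive Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

The escort transformation preserves the phase-space volume behind the Tsallis, Rényi and Sharma–Mittal entropies while changing its index from $q$ to $1/q$. We determine all transformations $\pi_i\propto g_i(p_i)$ with this kind of form invariance. The functions $g_i$ need only be continuous, and the volumes may come from any analytic trace-form entropies whose densities have negative second derivative. With at least six microstates, the non-trivial solutions form one explicit two-parameter family. This family joins the identity continuously to the $q\to1/q$ duality and contains non-trivial duals of Shannon's entropy. Between two $q$-statistics, only the identity and $q\to1/q$ are possible once there are three microstates, and this number is sharp. In particular, no form-invariant $q\to2-q$ transformation exists for $q\neq1$, which settles a question raised by Masi. Finally, the dual of a connected Ising ferromagnet with $q>1$ has a positive coupling on every non-empty even set of spins. The duality therefore cannot exchange two power-law Ising models.

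## 1. Introduction

Two changes of the entropic index recur in non-extensive thermostatistics [1]: the multiplicative duality $q\to1/q$ and the additive duality $q\to2-q$. The first was noticed by Tsallis, Mendes and Plastino (TMP) [2]. It was developed for canonical ensembles by Naudts [3] and for the Sharma–Mittal entropy by Frank and Plastino [4].

Masi [5] wrote these entropies in terms of a Kolmogorov–Nagumo (KN) mean of inverse probabilities and showed that the TMP duality preserves both the value and the form of that mean. He asked whether some transformation $\pi_i\propto g_i(p_i)$ does the same for $q\to2-q$, and reached a functional equation which he left unsolved. He also proposed reading the TMP duality as a correspondence between Ising models with different power-law interactions.

Later work has given the dualities a combinatorial basis [6], applied the invariance to escort entropies [7], and placed both index changes in a family of Möbius maps [8]. For general trace-form entropies, the closest results are those of Tsallis and Souza [9] and of Hanel, Thurner and Gell-Mann [10, 11], recently reviewed in [12]. They relate entropies that give the same *maximizing distribution* under different constraints. To our knowledge, the transformations that preserve the *value* of the volume on all distributions have not been classified.

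In this paper we give that classification (Theorem 1), prove a sharp uniqueness statement for $q$-statistics (Theorem 2), and determine what the duality does to an Ising ferromagnet (Theorem 3).

## 2. Overview of KN volumes and their transformations

### 2.1 How a KN mean defines a phase-space volume

Let $P=(p_1,\dots,p_\Omega)$ be a probability distribution, with zero entries allowed. Call a continuous function $f$ on $[1,\infty)$ *admissible* if it is real-analytic with $f''<0$ on $(1,\infty)$ and $f(v)/v\to0$ as $v\to\infty$. Then $f'$ decreases to zero, so $f'>0$. The KN mean [13] of the inverse probabilities defines the volume

$$
\Gamma_f(P)=f^{-1}\Big(\sum_i\phi(p_i)\Big),\qquad \phi(x)=xf(1/x),\qquad \phi(0)=0. \tag{1}
$$

Since $\phi''(x)=x^{-3}f''(1/x)$, admissibility says exactly that the density $\phi$ is continuous on $[0,1]$ and analytic with $\phi''<0$ on $(0,1)$. We write $f\sim h$ if $h=cf+c'$ with $c>0$. Equivalent functions give the same volume.

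Concavity gives two facts used below.

- If $P$ has $n$ non-zero entries, then $1\le\Gamma_f(P)\le n$. The lower bound is attained only at the vertices of the simplex, and the upper bound only when the non-zero entries are equal.
- Merging two entries of $P$ does not increase $\Gamma_f$.

For $q>0$, the function $\log_qv=(v^{1-q}-1)/(1-q)$ is admissible. Its density and volume are

$$
\psi_q(x)=\frac{x^q-x}{1-q},\qquad \Gamma(P,q)=\Big(\sum_ip_i^q\Big)^{1/(1-q)}, \tag{2}
$$

with the usual limits at $q=1$. The Tsallis, Rényi and Sharma–Mittal entropies are increasing functions of $\Gamma(P,q)$, which we call the Rényi volume.

### 2.2 Form-invariant transformations

Following [5], we consider maps

$$
(TP)_i=\pi_i=\frac{g_i(p_i)}{Z(P)},\qquad Z(P)=\sum_jg_j(p_j), \tag{3}
$$

where each $g_i:[0,1]\to[0,\infty)$ is continuous and $Z(P)>0$ for every $P$. Such a map is *form-invariant from $f$ to $h$* if

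$$
\Gamma_h(TP)=\Gamma_f(P)\quad\text{for all }P. \tag{4}
$$

Throughout, $f$ and $h$ are admissible, with densities $\phi$ and $\psi$.

For the escort map, $g_i(x)=x^q$, one has $\sum_i\pi_i^{1/q}=Z^{-1/q}$. Hence

$$
\Gamma(TP,1/q)=\Gamma(P,q). \tag{5}
$$

This is the form invariance of [5].

### 2.3 Some remarks on the assumptions

The number $\Omega$ is fixed, and no composition law for independent systems is imposed. The $g_i$ are not assumed equal, monotone or differentiable.

Some restriction on $T$ is needed for the question to have content. An unrestricted map could match any two volumes by sending each $P$ to the point with the required volume on a segment from a vertex to the uniform distribution. The class (3) contains the generalized escort distributions of [9–11].

## 3. The classification of dualities and some of its consequences

### 3.1 The two volumes determine the transformation

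**Lemma.** *Let $\Omega\ge3$, and let $T$ be form-invariant from $f$ to $h$. After a common rescaling, all the $g_i$ equal one function $g$ with $g(0)=0$ and $g(1)=1$. This function is positive and analytic on $(0,1)$, and it is uniquely determined by $f$ and $h$.*

*Proof.* We use distributions with two non-zero levels. Let $P_{a,b}(r)$ have $a$ entries $1/(a+br)$, $b$ entries $r/(a+br)$, and zeros elsewhere.

In the variable $y=r/(a+br)$, the sum in (1) is $a\phi((1-by)/a)+b\phi(y)$. Its second derivative is negative, and its first derivative vanishes exactly when $r=1$. Thus $\Gamma_f(P_{a,b}(r))$ rises from $a$ to a non-degenerate maximum $a+b$ and then falls to $b$. Consequently

$$
\chi_f(r)=\operatorname{sgn}(r-1)\sqrt{a+b-\Gamma_f(P_{a,b}(r))}
$$

is an analytic diffeomorphism from $(0,\infty)$ onto $(-\sqrt b,\sqrt a)$.

Put $\varrho_{a,b}=\chi_h^{-1}\circ\chi_f$. This function is analytic, and $r'=\varrho_{a,b}(r)$ is the unique number on the same side of $1$ as $r$ that satisfies

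$$
\Gamma_h(P_{a,b}(r'))=\Gamma_f(P_{a,b}(r)).
$$

Note that $\varrho_{b,a}(r)=1/\varrho_{a,b}(1/r)$.

*Step 1: $g_i(0)=0$.* Suppose, say, that $g_1(0)>0$. Vertices map to vertices, so every vertex other than the first maps to the first. As $\Omega\ge3$, this forces $g_j(0)=g_j(1)=0$ for all $j\ne1$. Positivity of $Z$ then gives $g_1(1)>0$.

For small $\epsilon>0$, set $r=\varrho_{1,1}(\epsilon/(1-\epsilon))$. Applying (4) to $(\epsilon,1-\epsilon,0,\dots)$ and $(1-\epsilon,0,\epsilon,0,\dots)$ gives

$$
g_2(1-\epsilon)=r\,g_1(\epsilon),\qquad g_3(\epsilon)=r\,g_1(1-\epsilon).
$$

Now take $P=(0,1-\epsilon,\epsilon,0,\dots)$ and merge the second and third entries of $TP$. The result is $P_{1,1}(r')$ with

$$
r'=r\,\frac{g_1(\epsilon)+g_1(1-\epsilon)}{g_1(0)}.
$$

For small $\epsilon$ we have $r<r'<1$. Hence $\Gamma_h(TP)>\Gamma_h(P_{1,1}(r))=\Gamma_f(P)$, a contradiction.

*Step 2: the $g_i$ coincide.* Each $g_i$ is positive on $(0,1]$. At $x=1$ this follows from $Z>0$, and a zero in $(0,1)$ would send an interior point of an edge to a vertex.

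For $i\ne j$, the continuous ratio $g_i(x)/g_j(1-x)$ runs from $0$ to $\infty$. By (4), it equals $1$ only at $x=1/2$. Therefore

$$
\frac{g_i(x)}{g_j(1-x)}=\varrho_{1,1}\Big(\frac{x}{1-x}\Big). \tag{6}
$$

Given $i$ and $k$, choose $j$ different from both. Then (6) yields $g_i=g_k$. Call this function $g$ and normalize it by $g(1)=1$.

*Step 3: uniqueness and analyticity.* Put $\tau(x)=(1-x)/2$. The reasoning of Step 2, applied to $(\tau(x),\tau(x),x,0,\dots)$, gives

$$
\frac{g(x)}{g(\tau(x))}=\varrho_{2,1}\Big(\frac{2x}{1-x}\Big). \tag{7}
$$

Let $L(x)$ be the logarithm of the right side. It is analytic on $(0,1)$, and $L(1/3)=0$. Since $\tau^k(x)-\frac13=(-\frac12)^k(x-\frac13)$, iteration and continuity give

$$
\log g(x)=\log g(1/3)+\sum_{k\ge0}L(\tau^k(x)).
$$

Together with the normalization, this determines $g$. The series converges uniformly on a small complex disc about $1/3$, so $g$ is analytic near that point. Finitely many applications of (7) extend analyticity to all of $(0,1)$. ∎

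### 3.2 The complete family of form-invariant transformations

For $s>0$ and real $\theta$, define

$$
\xi_{s,\theta}(y)=y+\theta\,\psi_s(y),\qquad 0\le y\le1.
$$

This function fixes $0$ and $1$. The derivative $\psi_s'$ decreases to $-1$, starting from $+\infty$ if $s\le1$ and from $1/(s-1)$ if $s>1$. Hence $\xi_{s,\theta}$ is increasing exactly when

$$
\min(0,1-s)\le\theta\le1, \tag{8}
$$

and its derivative is then positive on $(0,1)$. In this range set

$$
g_{s,\theta}=\xi_{s,\theta}^{-1},\qquad \phi_{s,\theta}=\psi_s\circ g_{s,\theta},\qquad f_{s,\theta}(v)=v\,\phi_{s,\theta}(1/v). \tag{9}
$$

Let $T_{s,\theta}$ be the map (3) with every $g_i=g_{s,\theta}$. At $y=g_{s,\theta}(x)$ one finds $\phi_{s,\theta}''(x)=\psi_s''(y)/\xi_{s,\theta}'(y)^3<0$, so $f_{s,\theta}$ is admissible.

**Theorem 1.** *For every $\Omega$, the map $T_{s,\theta}$ is form-invariant from $f_{s,\theta}$ to $\log_s$. Conversely, let $\Omega\ge6$, and let $T$ be form-invariant from $f$ to $h$. Then either $T$ is the identity and $f\sim h$, or*

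$$
h\sim\log_s,\qquad f\sim f_{s,\theta},\qquad T=T_{s,\theta}
$$

*for some $s>0$ and some $\theta\ne0$ in the range (8).*

*Proof.* Write $\Phi(P)=\sum_i\phi(p_i)$.

For the first assertion, sum the identity $p_i=g(p_i)+\theta\phi(p_i)$ to obtain $Z=1-\theta\Phi$. Let $v=\Gamma_f(P)$ and $y=g(1/v)$. Then

$$
\Phi=v\psi_s(y),\qquad Z=v\Big(\frac1v-\theta\psi_s(y)\Big)=vy.
$$

If $s\ne1$, it follows that $\sum_ig(p_i)^s=Z+(1-s)\Phi=vy^s$, so $\sum_i\pi_i^s=v^{1-s}$. If $s=1$, then $-\sum_i\pi_i\log\pi_i=\Phi/Z+\log Z=\log v$. In both cases $\Gamma(TP,s)=v$.

For the converse, take $g$ from the Lemma. Since $g(0)=0$, we may restrict to a face of the simplex and assume $\Omega=6$. The function $F=h\circ f^{-1}$ is analytic with $F'>0$ on $f((1,\infty))$, and (4) reads

$$
\sum_i\psi\big(g(p_i)/Z\big)=F(\Phi). \tag{10}
$$

Choose a connected open neighbourhood $V$ of the uniform distribution and an open interval $I$ containing all coordinates of points of $V$. Take them small enough that $0<g(x)/Z(P)<1$ for $x\in I$ and $P\in V$.

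*Step 1: reduction to one variable.* The difference of the two sides of (10) vanishes on the simplex, so its six partial derivatives have a common value $C(P)$. Put

$$
A=F'(\Phi),\qquad B=\frac1Z\sum_j\pi_j\psi'(\pi_j).
$$

Then every coordinate $p_i$ is a zero of the analytic function

$$
E(x)=\frac{g'(x)}{Z}\,\psi'\Big(\frac{g(x)}Z\Big)-A\phi'(x)-Bg'(x)-C,\qquad x\in I.
$$

We now count dimensions, in the spirit of the classical theory of sufficient statistics [14]. The function $E$ depends on $P$ only through the four numbers $(Z,A,B,C)$, whereas $V$ has dimension five.

The analytic map $P\mapsto(Z,A,B,C)$ attains its largest rank on a dense open subset of $V$. By the constant rank theorem, each point of that subset lies on a non-constant curve along which the four numbers are fixed. Some $p_i$ sweeps out an interval along this curve, so $E$ vanishes identically on $I$. By continuity, this holds for every $P\in V$. Integrating gives

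$$
\psi\big(g(x)/Z\big)=A\phi(x)+Bg(x)+Cx+D,\qquad x\in I, \tag{11}
$$

where $Z,A,B,C,D$ depend on $P\in V$ but not on $x$.

If $g$ is affine, then $g(x)=x$ and $Z=1$. Equation (11) extends to $[0,1]$ by analyticity and continuity, and $x=0$ gives $D=0$. Thus $h\sim f$, which is the first alternative. Assume from now on that $1,x,g$ are linearly independent.

*Step 2: $\phi$ is a linear combination of $x$ and $g$.* Suppose that $1,x,g,\phi$ are linearly independent. The determinant with rows $(1,g'(p_i),\phi'(p_i))$, $i=1,2,3$, is then a non-zero analytic function. So $dZ$ and $d\Phi$ are independent at some point of $V$, and $\Phi$ takes an interval of values on a level set of $Z$.

By linear independence, the coefficients in (11) are determined by its left side, hence by $Z$. Thus $A=F'(\Phi)$ is constant on an interval of values of $\Phi$. It follows that $F$ is affine and $h\sim f$. The identity is then form-invariant from $f$ to $h$, and uniqueness in the Lemma gives $g(x)=x$, a contradiction.

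Hence $\phi$ is a combination of $1,x,g$. The constant term vanishes because $\phi(0)=g(0)=0$.

*Step 3: the target is a Rényi volume.* Since $g$ is not affine, $Z$ takes a non-degenerate interval of values on $V$. Choose a subinterval of $I$ on which $g'\ne0$, and let $x=\xi(y)$ be the local inverse of $g$ there. By Step 2, the right side of (11) is a combination of $1$, $y$ and $\xi(y)$. Two derivatives in $y$ give

$$
Z^{-2}\psi''(y/Z)=c(Z)\,\xi''(y).
$$

Neither side vanishes, because $\psi''<0$. Taking logarithmic derivatives,

$$
\left.\frac{v\,\psi'''(v)}{\psi''(v)}\right|_{v=y/Z}=\frac{y\,\xi'''(y)}{\xi''(y)}. \tag{12}
$$

Fixing $y$ and varying $Z$ shows that $v\psi'''(v)/\psi''(v)$ is constant on an interval, and therefore on $(0,1)$. Call the constant $s-2$. Then $\psi''$ is a negative multiple of $v^{s-2}$, and continuity of $\psi$ at zero forces $s>0$. Since $\psi_s''(v)=-sv^{s-2}$ and $\psi(0)=0$, we obtain $h\sim\log_s$.

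*Step 4: identification of $g$ and $f$.* The right side of (12) also equals $s-2$, so $\xi''$ is a non-zero multiple of $y^{s-2}$. Hence, on an interval,

$$
x=\theta\,\psi_s(g(x))+\theta_1g(x)+\theta_2,\qquad\theta\ne0.
$$

As $g$ is positive and analytic on $(0,1)$, this identity extends to $[0,1]$. The endpoints give $\theta_2=0$ and $\theta_1=1$.

The identity also shows that $g$ is injective, so $g$ is an increasing bijection of $[0,1]$ with inverse $\xi_{s,\theta}$. This proves (8) and $g=g_{s,\theta}$. Finally, by Step 2, $\phi$ is a combination of $x$ and $(x-g)/\theta=\phi_{s,\theta}$. Strict concavity makes the coefficient of $\phi_{s,\theta}$ positive, so $f\sim f_{s,\theta}$. ∎

The value $\theta=0$ gives the identity. For $s=1/q$ and $\theta=1-s$, one has $g(x)=x^q$ and $\phi=q\psi_q$, which is the TMP duality (5). Intermediate values of $\theta$ connect the two through exact form invariances.

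Other members of the family also have closed forms. For $s=2$ and $\theta=1$,

$$
g(x)=1-\sqrt{1-x},\qquad \phi(x)=\sqrt{1-x}-(1-x).
$$

For $s=1$ and $0<\theta\le1$,

$$
g(x)=-\frac{x}{\theta\,W_{-1}\!\left(-xe^{-1/\theta}/\theta\right)},\qquad \phi(x)=\frac{x-g(x)}{\theta},
$$

where $W_{-1}$ is the lower real branch of the Lambert function. So Shannon's entropy, on which the TMP duality acts trivially, has non-trivial duals.

The invariance of the partition function extends to the whole family as well. The equation $T_{s,\theta}P=\Pi$ is equivalent to $p_i=\xi_{s,\theta}(Z\pi_i)$ with $\sum_i\xi_{s,\theta}(Z\pi_i)=1$. As $Z$ runs from $0$ to $1/\max_i\pi_i$, this sum increases strictly and continuously from $0$ to at least $1$. Thus $T_{s,\theta}$ is a bijection. For any energies $E_i$ and any attainable mean $U$, it follows that

$$
\max\Big\{\Gamma_{f_{s,\theta}}(P):\sum_i(T_{s,\theta}P)_iE_i=U\Big\}
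=\max\Big\{\Gamma(\Pi,s):\sum_i\pi_iE_i=U\Big\}.
$$

The equilibrium volume, which is the generalized partition function of [5] at $\theta=1-s$, is therefore independent of $\theta$.

### 3.3 The TMP duality as the only duality between $q$-statistics

When both volumes are of Rényi type, three microstates suffice.

**Theorem 2.** *Let $\Omega\ge3$ and $q,s>0$. A map (3) satisfies $\Gamma(TP,s)=\Gamma(P,q)$ for all $P$ if and only if either $s=q$ and $T$ is the identity, or $s=1/q$ and $T$ is the escort map of order $q$. For $\Omega=2$, such a map exists for every pair $q,s$.*

*Proof.* For $\Omega=2$, take $g(x)=\varrho/(1+\varrho)$ with $\varrho=\varrho_{1,1}(x/(1-x))$, extended by continuity to the endpoints. Then $g(x)/g(1-x)=\varrho$, which is the required condition.

Let $\Omega\ge3$. Sufficiency follows from (5). For necessity, uniqueness in the Lemma leaves only the claim $s\in\{q,1/q\}$. Replacing $g$ by $g^s$ changes $s$ to $1/s$, again by (5). We may therefore assume $s\ge1$, and must prove $s=1/m$, where $m=\min(q,1/q)$.

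*Step 1: a consistency condition.* For $k=b/a\in\{\frac12,1,2\}$, write $\varrho_k=\varrho_{a,b}$. We have $\log\Gamma(P_{a,b}(r),q)=\log a+D_q(r;k)$, where

$$
D_q(r;k)=\frac{\log(1+kr^q)-q\log(1+kr)}{1-q},\qquad
D_1(r;k)=\log(1+kr)-\frac{kr\log r}{1+kr}.
$$

Thus

$$
D_s(\varrho_k(r);k)=D_q(r;k). \tag{13}
$$

For small $t>0$, put $u=t/(1+t)$. Equations (6) and (7) give

$$
\frac{g(u)}{g(1-u)}=\varrho_1(t),\qquad \frac{g(u/2)}{g(1-u)}=\varrho_2(t/2),
$$

$$
\frac{g(u)}{g(\frac12-\frac u2)}=\varrho_{1/2}(2t),\qquad \frac{g(u/2)}{g(\frac12-\frac u4)}=\varrho_{1/2}\Big(\frac{2t}{2+t}\Big).
$$

Eliminating the values of $g$ near the endpoints, we obtain

$$
\Lambda(t):=\log\frac{\varrho_2(t/2)\,\varrho_{1/2}(2t)}{\varrho_1(t)\,\varrho_{1/2}\big(2t/(2+t)\big)}
=\log\frac{g(\frac12-\frac u4)}{g(\frac12-\frac u2)}. \tag{14}
$$

By the Lemma, the right side is analytic at $t=0$.

The expansion $D_q(e^w;1)=\log2-qw^2/8+O(w^4)$ gives $\varrho_1'(1)=\sqrt{q/s}$. Differentiating (6) at $x=1/2$ then gives $g'(1/2)/g(1/2)=2\sqrt{q/s}$. Therefore

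$$
\Lambda\text{ is analytic at }0,\qquad \Lambda(t)=\tfrac12\sqrt{q/s}\;t+O(t^2). \tag{15}
$$

We compare this with the expansion of $\Lambda$ obtained from (13).

*Step 2: exactly one index equals $1$.* As $r\to0$,

$$
D_1(r;k)=kr(1-\log r)(1+O(r)).
$$

For $q\ne1$, put $\kappa=\min(q,1)$, $\delta=|q-1|$ and $\ell(x)=x^{-1}\log(1+x)$. Then

$$
D_q(r;k)=\frac{kr^\kappa}{1-m}\Big[\ell(kr^\kappa)-m\,r^\delta\,\ell(kr^{\kappa+\delta})\Big]. \tag{16}
$$

If exactly one of $q,s$ equals $1$, inserting these forms in (13) gives

$$
\log\varrho_k(r)=M(\log r)+O(r^\eta)
$$

for some $\eta\in(0,1)$, with $M$ independent of $k$.

- If $q=1<s$, then $M(y)=y+\log(1-y)+\text{const}$, so $M''(y)\sim-y^{-2}$ as $y\to-\infty$.
- If $s=1\ne q$, then $M$ is the negative solution of $M+\log(1-M)=\kappa y-\log(1-m)$. Hence $M'=\kappa(1-1/M)$ and $M''=\kappa M'/M^2\sim y^{-2}$.

In both cases $M'$ is bounded near $-\infty$. With $y=\log t$, equation (14) becomes

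$$
\Lambda(t)=M(y-\log2)+M(y+\log2)-2M(y)+O(t^\eta).
$$

Thus $|\Lambda(t)|\sim(\log2/\log t)^2$, contradicting (15). The case $q=s=1$ already satisfies the claim. It remains to treat $s>1$ and $q\ne1$.

*Step 3: expansion for $s>1$, $q\ne1$.* Put $z=\frac{s-1}{sk}D_q(r;k)$ and $\zeta=z^{s-1}$, and write $\varrho_k(r)=ze^w$. Applying (16) with index $s$ to the left side of (13) shows that $w\to0$ as $r\to0$, and that

$$
e^w\ell(kze^w)-\frac{\zeta}{s}\,e^{sw}\,\ell(kz\zeta e^{sw})=1.
$$

By the analytic implicit function theorem, $w$ is a convergent power series in $(z,\zeta)$ with linear part $kz/2+\zeta/s$. Set

$$
\lambda=\frac{s-1}{s(1-m)},\qquad \nu=\kappa(s-1).
$$

Substituting (16) into $z$ yields

$$
\log\varrho_k(r)=\log(\lambda r^\kappa)+\frac{\lambda-1}{2}\,kr^\kappa+\frac{\lambda^{s-1}}{s}\,r^\nu-m\,r^\delta+\cdots.
$$

The dots denote a convergent power series in $r^\kappa,r^\nu,r^\delta$ whose terms have total degree at least two.

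Let $\omega(b)=2^b+2^{-b}-2$, which is positive and increasing for $b>0$. In (14), a term $r^b$ contributes $t^b[\omega(b)+O(t)]$, and a term $kr^b$ contributes $t^b[\omega(1-b)+\frac12+O(t)]$. The $O(t)$ terms here are analytic. Since $t$ itself equals $t^\kappa$ or $t^\kappa t^\delta$, we get

$$
\Lambda(t)=\kappa\log\Big(1+\frac t2\Big)+\frac{\lambda-1}{2}\Big[\omega(1-\kappa)+\frac12\Big]t^\kappa
+\frac{\lambda^{s-1}}{s}\,\omega(\nu)\,t^\nu-m\,\omega(\delta)\,t^\delta+\cdots, \tag{17}
$$

where the dots have the same meaning in $t^\kappa,t^\nu,t^\delta$.

Suppose now that $s\ne1/m$. Then $\lambda\ne1$ and $\nu\ne\delta$.

*Step 4: $q<1$.* The three displayed powers in (17) have exponents $q,\nu,1-q$ and non-zero coefficients. Let $\mu\le1/2$ be the smallest exponent. By (15), these three terms must sum to $O(t^{2\mu})$.

Since $\nu\ne1-q$, this requires $\mu=q$. One of the other two terms must cancel the $t^q$ term, and the remaining exponent must be at least $2q$. There are two possibilities:

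$$
s=2,\quad q\le\tfrac13,\qquad \omega(q)=(1-2q)\big[\omega(1-q)+\tfrac12\big];
$$

$$
q=\tfrac12,\quad s\ge3,\qquad \omega(q)=(1-2/s)\big[\omega(1-q)+\tfrac12\big].
$$

In each equation the right side is at least $1/6$. The left side is at most $\omega(1/2)=3/\sqrt2-2<1/8$. Both are impossible.

*Step 5: $q>1$.* Now $\kappa=1$, $\nu=s-1$, $\delta=q-1$ and $\lambda=q(s-1)/(s(q-1))$.

Suppose $\nu$ and $\delta$ are not both integers, and let $b$ be the smallest non-integer among them. Every omitted monomial in (17) has either an integer exponent or an exponent larger than $b$. The term $t^b$ therefore survives, contradicting analyticity.

So $q$ and $s$ are distinct integers, both at least $2$. Comparing the coefficients of $t$ in (15) and (17) leaves three cases.

- If $q,s\ge3$, then $1+\lambda=2\sqrt{q/s}$. This fails because $\lambda-1=(s-q)/(s(q-1))$ and $\sqrt{q/s}-1$ have opposite signs.
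- If $s=2$ and $q\ge3$, then $2+1/(q-1)=\sqrt{2q}$. A rational number that is not an integer cannot be the square root of an integer.
- If $q=2$ and $s\ge3$, then $(s-1)^2=2s$, whose roots are $2\pm\sqrt3$.

Hence $s=1/m$. ∎

**Corollary 1.** *If $\Omega\ge3$ and $q\ne1$, no map (3) makes $q\to2-q$ form-invariant.*

For $0<q<2$ this follows from Theorem 2, since $2-q\in\{q,1/q\}$ only at $q=1$. For $q\ge2$ the new index is non-positive. Formula (2) then requires positive entries and gives a volume of at least $\Omega$, whereas $\Gamma(P,q)<\Omega$ for non-uniform $P$.

**Corollary 2.** *Let $\Omega\ge6$. Two inequivalent admissible functions are connected by form-invariant maps in both directions if and only if they are equivalent to $\log_q$ and $\log_{1/q}$ for some $q\ne1$.*

Indeed, Theorem 1 makes both volumes of Rényi type, and Theorem 2 relates their indices. The converse is (5).

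### 3.4 The TMP dual of a non-extensive Ising ferromagnet

A *$q$-equilibrium state* of a Hamiltonian $H$ has the form [2, 4, 5]

$$
\widehat p=\frac{X^{1/(1-q)}}{\mathcal Z},\qquad X=1+(q-1)\beta(H-U),\qquad \beta>0, \tag{18}
$$

where $U$ is the escort mean of $H$ and $\mathcal Z$ is the partition function. For $q<1$, states with $X\le0$ receive probability zero.

For $q>1$ we take $X>0$ everywhere, as the maximum entropy principle requires. Indeed, by (5), that principle amounts to maximizing $\sum_i\pi_i^{1/q}$ under a linear constraint. The slope at zero is infinite, so the maximizer has full support whenever $\min H<U<\max H$.

Naudts [3] showed that the escort $\widehat\Pi$ of (18) is a $1/q$-equilibrium state of a transformed Hamiltonian. In our notation one may take

$$
H'=\frac{H-U}{X},\qquad\beta'=q\beta,\qquad U'=0.
$$

To check this, note that the bracket $X'$ for index $1/q$ equals $1/X$, so the new weights are $X^{q/(1-q)}$. The constraint $\sum X^{q/(1-q)}(H-U)=0$ then gives both $U'=0$ and $\mathcal Z'=\mathcal Z$.

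The interpretation in [5] requires the dual of a pair-interaction ferromagnet to be another one. The next result excludes this. Write $\sigma_S=\prod_{i\in S}\sigma_i$ for a set $S$ of spins $\sigma_i=\pm1$.

**Theorem 3.** *Let $q>1$, and let $H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j$ on $N$ spins, where $J_{ij}\ge0$ and the positive couplings form a connected graph. Suppose the escort of a $q$-equilibrium state of $H$ is a $1/q$-equilibrium state of a function $H'$ of the spins. Then*

$$
H'=\text{const}-\sum_{S\ne\emptyset,\ |S|\ \text{even}}J'_S\,\sigma_S,
$$

*with $J'_S>0$ for every set $S$ in the sum.*

*Proof.* The escort is proportional to $X^{q/(1-q)}$ and has full support. By hypothesis it is also proportional to $(X')^{q/(q-1)}$, where $X'=1-(1-1/q)\beta'(H'-U')$. Hence $XX'$ is a positive constant, and

$$
H'=\text{const}-\frac cX,\qquad c>0.
$$

The uniform average of $H$ is zero, so the uniform average of $X$ is $X_0=1-(q-1)\beta U>0$. Thus

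$$
X=X_0\Big(1-\sum_{i<j}K_{ij}\sigma_i\sigma_j\Big),\qquad K_{ij}=\frac{(q-1)\beta J_{ij}}{X_0}\ge0.
$$

Positivity of $X$ at the fully aligned configuration gives $\sum_{i<j}K_{ij}<1$. The expansion

$$
\frac{X_0}{X}=\sum_{n\ge0}\Big(\sum_{i<j}K_{ij}\sigma_i\sigma_j\Big)^n
$$

therefore converges absolutely.

Each sequence of bonds contributes a non-negative multiple of $\sigma_S$, where $S$ is the set of sites met an odd number of times. Such a set has even size. Conversely, given a non-empty even set $S$, pair its sites and join each pair by a path of positive couplings. The resulting sequence makes a strictly positive contribution to $\sigma_S$. ∎

**Corollary 3.** *For $N\ge4$ and $q\ne1$, the TMP duality never exchanges equilibrium states, of indices $q$ and $1/q$, of two ferromagnets with couplings $J_0/r_{ij}^{\alpha}$ and $J_0'/r_{ij}^{\alpha'}$. This holds in every dimension, for all exponents and all positive temperatures.*

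One of the two indices exceeds $1$. Theorem 3, applied to that side, forces four-spin couplings on the other. These cannot be rewritten as pair couplings, because the functions $\sigma_S$ are linearly independent.

### 3.5 Some remarks on the scope of the results

Every map in Theorem 1 has $g(x)=x-\theta\phi_{s,\theta}(x)$. Escorts of this shape were introduced by Tsallis and Souza [9], and Hanel, Thurner and Gell-Mann derived them from the maximum entropy principle [10]. In those works the entropy density is essentially free. Form invariance forces the same shape without a variational principle, and it also fixes the density up to two parameters.

The appearance of higher-order interactions from $q$-exponential weights has a counterpart in random graph ensembles [15]. Theorem 3 identifies which interactions occur in the dual Hamiltonian of [3], and with which signs. It is an exact statement for finite systems. It does not exclude a numerical coincidence between two partition functions at tuned temperatures, or an asymptotic equivalence as $N\to\infty$.

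The threshold $\Omega=3$ in Theorem 2 is optimal. We do not know whether Theorem 1 remains true for $\Omega=3,4,5$, where the dimension count in its proof is unavailable.

## 4. Conclusion

The form invariance of the $q\to1/q$ duality belongs to a two-parameter family of exact invariances. With six or more microstates, this family exhausts the non-trivial transformations (3) between admissible KN volumes. The target is always a Rényi volume, and requiring a transformation in both directions singles out the Rényi volumes and the TMP duality together. Within $q$-statistics, three microstates already exclude every other change of index, including $q\to2-q$. For Ising ferromagnets the partition function is preserved, but the dual of a connected pair model with $q>1$ has interactions of every even order.

## References

[1] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[2] C. Tsallis, R. S. Mendes, A. R. Plastino, Physica A 261 (1998) 534.

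[3] J. Naudts, *Dual description of nonextensive ensembles*, arXiv:cond-mat/9904070.

[4] T. D. Frank, A. R. Plastino, Eur. Phys. J. B 30 (2002) 543.

[5] M. Masi, *On the extended Kolmogorov-Nagumo information-entropy theory, the q → 1/q duality and its possible implications for a non-extensive two dimensional Ising model*, arXiv:cond-mat/0611646.

[6] H. Suyari, T. Wada, arXiv:cond-mat/0702103.

[7] J.-F. Bercher, *Escort entropies and divergences and related canonical distribution*, arXiv:1109.3311.

[8] J.-P. Gazeau, C. Tsallis, *Möbius transforms, cycles and q-triplets in statistical mechanics*, arXiv:1911.00594.

[9] C. Tsallis, A. M. C. Souza, Phys. Rev. E 67 (2003) 026106.

[10] R. Hanel, S. Thurner, M. Gell-Mann, *Generalized entropies and the transformation group of superstatistics*, arXiv:1103.0580.

[11] R. Hanel, S. Thurner, M. Gell-Mann, *Generalized entropies and logarithms and their duality relations*, arXiv:1211.2257.

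[12] J. Korbel, *Foundations of entropy in complex systems*, arXiv:2606.16312.

[13] A. N. Kolmogorov, Atti Accad. Naz. Lincei 12 (1930) 388; M. Nagumo, Japan. J. Math. 7 (1930) 71.

[14] B. O. Koopman, Trans. Amer. Math. Soc. 39 (1936) 399.

[15] D. Dobáš, D. Garlaschelli, P. Jizba, *q-Exponential Random Graphs: higher-order networks from simple constraints*, arXiv:2605.31209.
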